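\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathbf{A}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Cody}[1]{\mathsf{Cody}(#1)}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title{Codensity Monads via Transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenke, Urbat, Milius and Wittrock derive many codensity presentations of monads from a single theorem about a dense functor and a dual adjunction. We give a short proof of this theorem from the definitions. Its hypothesis and its conclusion both assert that a certain map is bijective, and adjoint transposition turns one map into the other. No limit or Kan extension has to be constructed, and no isomorphism of monads has to be verified. The proof includes pointwiseness, applies to functors with large domain, and shows exactly how much density is needed.
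\end{abstract}

\maketitle

\section{Introduction}

A functor $F\colon \cC_0\to\cC$ can generate a monad without having a left adjoint. As Kock~\cite{kock} observed, it is enough that the right Kan extension of $F$ along itself exists. The result is the \emph{codensity monad} $\Cody F$. Elementary functors yield rich monads in this way: finite sets generate the ultrafilter monad~\cite{kg,leinster}, and the Giry monad has a similar description~\cite{avery-giry}.

Lenke, Urbat, Milius and Wittrock~\cite{lumw} trace such results back to one theorem. Suppose that $F$ is, up to an equivalence of its domain, the opposite of a dense functor followed by the right adjoint of a dual adjunction $L\dashv R$. Their theorem says that $\Cody F$ then exists, is pointwise, and is isomorphic to the monad $RL$. They prove it by composing six isomorphisms and chasing the unit and the multiplication through the composite. The theorem can also be reached through the general theories of Do\~na Mateo~\cite{dm} and of Fairbanks, Carlson and Spivak~\cite{fcs}. For small $\cC_0$, Nickel~\cite{nickel} has given explicit proofs that improve the isomorphism to an equality.

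This note gives a more direct argument, based on the following observation:
\begin{center}
\emph{The conclusion of the theorem is its density hypothesis, transposed.}
\end{center}
Indeed, the counit of the adjunction lets the monad $RL$ act on $F$. For this action to be a pointwise Kan extension, a certain map from morphisms to cones must be bijective. Transposing all the morphisms involved turns it into the map whose bijectivity defines density. The proof thus consists of the two laws of an action and one commutative square.

\para{Outline.}
Sections~\ref{sec:background} and~\ref{sec:codensity} fix the definitions. Section~\ref{sec:main} contains the proof, followed by a comparison with earlier ones. In Section~\ref{sec:appl} we read a necessary and sufficient condition off the same square.

\section{Categorical Background}\label{sec:background}

Everything in this section is textbook material~\cite[Ch.~IV, VI and~X]{ml}. Categories are locally small, in a larger universe if need be. None is assumed to be small or to have any limits.

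\para{Adjunctions.}
An adjunction $L\dashv R$ with unit $\eta$ and counit $\varepsilon$ yields the monad $(RL,\eta,R\varepsilon L)$. The \emph{transpose} of $f\colon X\to RB$ is $\widehat f=\varepsilon_B\circ Lf\colon LX\to B$. Transposition is bijective, and it is natural in $B$:
\begin{equation}\label{eq:transpose}
  \widehat{Ru\circ f}=u\circ\widehat f\qquad\text{for all } u\colon B\to B'.
\end{equation}

\para{Cones.}
Let $F\colon\cA\to\cC$ be a functor. The \emph{canonical diagram} of an object $X\in\cC$ sends each morphism $g\colon X\to FA$ to $FA$. A cone over it with vertex $Y$ assigns to each such $g$ a morphism $c(g)\colon Y\to FA$, subject to $c(Fa\circ g)=Fa\circ c(g)$ for all $a\colon A\to A'$. This is a naturality condition, so the cones form the collection
\[
  \Cone_F(Y,X)=\Nat\bigl(\cC(X,F-),\,\cC(Y,F-)\bigr).
\]

\para{Dense Functors.}
The functor $F$ is \emph{codense} if every object is canonically the limit of its canonical diagram, that is, if all the maps
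\begin{equation}\label{eq:codense}
  \cC(Y,X)\to\Cone_F(Y,X),\qquad k\mapsto(g\mapsto g\circ k),
\end{equation}
are bijective. A functor $G$ is \emph{dense} if $G^\op$ is codense. Precomposing $F$ with an equivalence preserves codensity, because restriction along an equivalence is bijective on natural transformations.

\para{Kan Extensions.}
A functor $T\colon\cC\to\cC$ with a natural transformation $\varphi\colon TF\to F$ is a \emph{pointwise right Kan extension} of $F$ along itself if each $TX$ is the limit of the canonical diagram of $X$, with projections $\varphi_A\circ Tg$. In other words, all the maps
\begin{equation}\label{eq:pointwise}
  \cC(Y,TX)\to\Cone_F(Y,X),\qquad k\mapsto(g\mapsto\varphi_A\circ Tg\circ k),
\end{equation}
are bijective.

For completeness, we recall why such a pair is a right Kan extension in the ordinary sense: every $\alpha\colon SF\to F$ equals $\varphi\circ\beta F$ for a unique $\beta\colon S\to T$. By naturality, any such $\beta$ satisfies $\varphi_A\circ Tg\circ\beta_X=\alpha_A\circ Sg$ for all $g\colon X\to FA$. The right-hand sides form a cone, so these equations have exactly one solution $\beta_X$. The solutions are natural, since for $h\colon X'\to X$ both $\beta_X\circ Sh$ and $Th\circ\beta_{X'}$ induce the cone $g\mapsto\alpha_A\circ S(g\circ h)$. Taking $g=\id$ gives $\varphi\circ\beta F=\alpha$.

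\section{Codensity Monads}\label{sec:codensity}

We use the usual definition~\cite{kock,leinster,lumw}.

\begin{defi}[Codensity Monad]\label{def:cody}
Let $(T,\varphi)$ be a right Kan extension of $F$ along itself. The \emph{codensity monad} $\Cody F$ is $(T,\eta,\mu)$, where $\eta\colon\Id\to T$ and $\mu\colon TT\to T$ are the unique natural transformations with
\begin{equation}\label{eq:action}
  \varphi\circ\eta F=\id_F
  \qquad\text{and}\qquad
  \varphi\circ\mu F=\varphi\circ T\varphi .
\end{equation}
It is \emph{pointwise} if the Kan extension is.
\end{defi}

For an arbitrary monad $(T,\eta,\mu)$, a natural transformation $\varphi\colon TF\to F$ satisfying~\eqref{eq:action} is called an \emph{action} on $F$. So, by definition, a given monad is a pointwise codensity monad of $F$ as soon as it has an action on $F$ for which the maps~\eqref{eq:pointwise} are bijective. This property passes along any natural isomorphism $\sigma\colon F\to F'$: use the action $\sigma\circ\varphi\circ T\sigma^{-1}$, and conjugate cones by $\sigma$.

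\section{Codensity Monads = Density, Transposed}\label{sec:main}

We can now state and prove the theorem.

\begin{defi}[Codensity Setting~\cite{lumw}]\label{def:setting}
A \emph{codensity setting} consists of a functor $F$, an equivalence $E$, a dense functor $G\colon\cD_0\to\cD$ and an adjunction $L\dashv R$ as below, such that $FE\cong RG^\op$.
\[
\begin{tikzcd}[column sep=large,row sep=large]
  \cC_0 \arrow[r,"F"]
  & \cC \arrow[d,bend right=25,"L"'] \arrow[d,phantom,"\dashv"] \\
  \cD_0^\op \arrow[u,"E","\simeq"'] \arrow[r,"G^\op"']
  & \cD^\op \arrow[u,bend right=25,"R"']
\end{tikzcd}
\]
\end{defi}

\begin{thm}[{\cite[Thm.~4.2]{lumw}}]\label{thm:main}
Given a codensity setting, $F$ has a pointwise codensity monad, namely the monad $(T,\eta,\mu)=(RL,\eta,R\varepsilon L)$ of the adjunction.
\end{thm}

\begin{proof}
Let $E'$ be a pseudoinverse of $E$. Then $H=G^\op E'$ is codense and $F\cong RH$, so we may assume that $F=RH$. Put $\varphi=R\varepsilon H\colon TF\to F$. This is an action, since $R\varepsilon\circ\eta R=\id$ by a triangle identity and $\varepsilon\circ\varepsilon LR=\varepsilon\circ LR\varepsilon$ by naturality.

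For $g\colon X\to FA$ we have $\varphi_A\circ Tg=R(\varepsilon_{HA}\circ Lg)=R\widehat g$. Hence, by~\eqref{eq:transpose}, the transpose of $\varphi_A\circ Tg\circ k$ is $\widehat g\circ\widehat k$ for every $k\colon Y\to TX$. This says that the square
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=7em,row sep=large]
  {\cC(Y,TX)}
    \arrow[r,"{\text{\eqref{eq:pointwise}}}"]
    \arrow[d,"{k\,\mapsto\,\widehat k}"',"\cong"]
  & {\Cone_F(Y,X)}
    \arrow[d,"{c\,\mapsto\,(\widehat g\,\mapsto\,\widehat{c(g)})}","\cong"'] \\
  {\cD^\op(LY,LX)}
    \arrow[r,"{\text{\eqref{eq:codense} for }H}"']
  & {\Cone_H(LY,LX)}
\end{tikzcd}
\end{equation}
commutes. Its right-hand map is bijective, being conjugation by the natural isomorphisms $\cC(Z,F-)\cong\cD^\op(LZ,H-)$ for $Z=X,Y$. The bottom map is bijective because $H$ is codense. Therefore so is the top map.
\end{proof}

\begin{rem}[Sources]
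The description of pointwise Kan extensions by~\eqref{eq:pointwise} is in Mac Lane~\cite[Sec.~X.5]{ml}, and the view of codensity monads through actions is due to Street~\cite{street}. The action $R\varepsilon$ is the classical one behind $\Cody R\cong RL$; see~\cite[Prop.~6.1]{leinster} and~\cite[Ex.~1.3]{dm}. Its two laws are checked as above in~\cite[Prop.~2.13]{nickel}. The formulation of the theorem as an equality of monads, for a suitable choice of Kan extension, is Nickel's~\cite[Thm.~3.3]{nickel}. What we add is the reduction of everything else to the square~\eqref{eq:square}.
\end{rem}

\begin{rem}[Earlier Proofs]
The square is related to the usual proof that right adjoints preserve limits. It transposes the index $g$ of a cone together with its legs, and it does so for an action that is known in advance. This removes the following steps from the existing routes to the theorem. (For \cite{dm,fcs,nickel} we compare strategies and auxiliary results, not the final proofs line by line.)
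\begin{enumerate}
\item Lenke et al.~\cite{lumw} write $LX$ as a colimit, move $R$ across it, and reindex the resulting limit three times. They then need two diagram chases to see that the composite isomorphism respects the monad structures. Above, only one monad ever appears, so there is nothing to compare.

\item Apart from pointwiseness, the theorem follows from a result of Do\~na Mateo~\cite[Prop.~2.15]{dm}, as noted in~\cite[Rem.~4.3]{lumw}. His calculus of pushforward monads obtains comparison morphisms from Street's universal property~\cite[Thm.~1.7]{dm}. It shows them to be invertible by composing Kan extensions and using that right adjoints preserve them~\cite[Lem.~1.9, Rem.~1.10]{dm}. One then still needs $\Cody R\cong RL$. None of these results is used above.

\item Fairbanks, Carlson and Spivak~\cite[Cor.~I.3.17]{fcs} state the dual theorem, including pointwiseness. It is a corollary of their general results on transporting density comonads along adjunctions~\cite[Lem.~I.3.14, Cor.~I.3.16]{fcs}. Our proof needs no such transport theorem.

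\item Nickel~\cite{nickel} is closest in spirit. She gives one proof that constructs the Kan extension from explicit limits, and a second that establishes it without limits. Her preparations include a description of the unit and multiplication by limit projections~\cite[Lem.~2.7]{nickel}. We need neither the construction nor this description, and a single bijection gives both existence and pointwiseness. We also do not assume that $\cC_0$ is small. This matters for the lower Vietoris and sobrification monads in~\cite{lumw}, whose presenting functors have large domains.
\end{enumerate}
\end{rem}

\section{Application: How Much Density Is Needed}\label{sec:appl}

Density was used only to make the bottom map of~\eqref{eq:square} bijective. Reading the square in both directions gives a sharp form of the theorem.

\begin{cor}\label{cor:sharp}
Consider data as in Definition~\ref{def:setting}, but with $G$ arbitrary. The action induced by $R\varepsilon$ exhibits $RL$ as the pointwise codensity monad of $F$ if and only if the map
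\[
  \cD(LX,LY)\to\Nat\bigl(\cD(G-,LX),\,\cD(G-,LY)\bigr),
  \qquad u\mapsto\cD(G-,u),
\]
is bijective for all $X,Y\in\cC$.
\end{cor}

\begin{proof}
For every $G$, the square~\eqref{eq:square} commutes and has bijective vertical maps. Its bottom map is the displayed map followed by restriction along $E'$, which is a bijection.
\end{proof}

Since $\cD(LX,LY)\cong\cC(Y,RLX)$, the condition concerns only the Kleisli category of $RL$. It is a counterpart of Avery's characterization of pointwise codensity monads by their Kleisli categories~\cite{avery-thesis}, whose idea goes back to Linton~\cite{linton}. It is strictly weaker than density.

\begin{exa}[Ultrafilters]
Let $\cD$ be the category of commutative $\FF$-algebras, let $G$ be the inclusion of the finite Boolean rings, and let $F$ be the inclusion of finite sets into $\Set$. Put $LX=\FF^X$ and $R=\cD(-,\FF)$. Then $RL$ is the ultrafilter monad, and $R$ restricts to the duality $E$ between finite Boolean rings and finite sets.

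The functor $G$ is not dense. Indeed, the only idempotents of $\FF[t]$ are $0$ and $1$, so $D\mapsto\cD(G-,D)$ sends the non-invertible inclusion $\FF\to\FF[t]$ to an isomorphism and cannot be fully faithful. However, every $LX$ lies in the full subcategory of Boolean rings, where the finite ones are dense~\cite[Ex.~1.24]{ar}. So Corollary~\ref{cor:sharp} applies, and it yields the presentation of Kennison and Gildenhuys~\cite{kg}.
\end{exa}

\section{Conclusion and Future Work}

In a codensity setting, the adjunction supplies both the monad and its action, and density supplies the universal property through one transposition. Since the argument is phrased in terms of hom-sets and natural transformations, it suggests a version for enriched categories, with $\Cone_F(Y,X)$ replaced by an end. We have not pursued this here.

\end{document}
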